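# Highly connected locally finite line graphs are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel asked whether sufficient connectivity forces the line graph of a locally finite graph to have a Hamilton circle. We show that it does, with no restriction on the ends. We also show that every 2k-edge-connected locally finite graph with countably many ends has k edge-disjoint end-faithful spanning trees. This answers a question of Lehner and proves Georgakopoulos's line graph conjecture for graphs with countably many ends.

## 1. Introduction

Graphs may have parallel edges but no loops. For a connected locally finite graph G, let |G| be its compactification by its set Ω of ends. This is a compact metrizable space [8, Chapter 8]. A *Hamilton circle* is a homeomorphic copy of S¹ in |G| that contains every vertex.

Finite 7-connected line graphs are Hamiltonian [17], and so are the line graphs of finite 4-edge-connected graphs. Georgakopoulos [10] conjectured that the line graph L(G) of every locally finite 4-edge-connected graph G has a Hamilton circle. Diestel [7, Problem 4.16] posed the underlying qualitative problem:

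> Does sufficient connectivity force the line graph of a locally finite connected graph to have a Hamilton circle?

Brewster and Funk [5] found a Hamilton circle in L(G) when G is 6-edge-connected and has finitely many ends, all thin. Lehner [15] extended this to 6-edge-connected graphs with countably many ends. To my knowledge this is the best previous result based on connectivity. Hamilton circles are also known in connected, locally connected claw-free graphs [11, 12], but high connectivity does not imply local connectedness.

We solve Diestel's problem.

**Theorem 1.** *Let G be a connected locally finite graph. If L(G) is 10⁵-connected, or if G is 8000-edge-connected, then L(G) has a Hamilton circle.*

A spanning subgraph is *end-faithful* if its inclusion induces a bijection of ends. Lehner [15] proved that 2k-edge-connected locally finite graphs with countably many ends have k−1 edge-disjoint end-faithful spanning trees. He raised the question whether they have k.

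**Theorem 2.** *Every 2k-edge-connected locally finite graph with at most countably many ends has k edge-disjoint end-faithful spanning trees. If k ≥ 2, its line graph has a Hamilton circle.*

For k ≥ 2, the bound 2k for the trees is optimal already in finite graphs. The constants in Theorem 1 are not optimized, and Georgakopoulos's conjecture with the constant 4 remains open for graphs with uncountably many ends.

**Method.** We adapt the strategy of Albrechtsen, Pitz and Schaut [3], which builds on [2]. They decompose a graph level by level, exposing minimum separators around ends so that the regions behind them are *end-linked*. Edge versions of such regions also appear in [15, 16]. An end-linked region retains half the edge-connectivity of the whole graph, so connectivity spent at one level can be recovered at the next.

This alone does not make a closed curve visit each end only once. Nor can Lehner's tree-packing approach do so in general: Aharoni and Thomassen [1] constructed locally finite graphs of arbitrarily high connectivity without two edge-disjoint spanning trees. The main new tool is Lemma 9, which separates one prescribed passage through a region from arbitrarily many others. For Theorem 2 we combine linked regions with a one-ended quotient, which plays the role of the envelope of an end in [3].

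We use the following known results.

* **(T1)** (Nash-Williams, Tutte; see [8].) A finite 2k-edge-connected graph has k edge-disjoint spanning trees.
* **(T2)** (DeVos, McDonald, Pivotto [6].) Let S be a vertex set in a finite graph such that every cut separating S has at least 6j+6 edges. Then there are j connected graphs on S whose edges can be represented by paths with the same endvertices, all these paths being edge-disjoint.
* **(T3)** (Nash-Williams; see [14, Theorem 4].) Call an orientation *well-balanced* if, whenever there are ℓ edge-disjoint x–y paths, there are ⌊ℓ/2⌋ arc-disjoint directed x–y paths. A finite graph has a well-balanced orientation whose restriction to a prescribed subgraph is well-balanced too.
* **(T4)** (Kamiyama, Katoh, Takizawa [13].) Let r₁,…,r_j be vertices of a finite digraph, not necessarily distinct. Suppose every vertex has arc-disjoint paths, one to each r_i that it can reach. Then there are arc-disjoint in-trees rooted at r₁,…,r_j, the i-th spanning the vertices that can reach r_i.
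* **(T5)** (Diestel, Kühn [9]; Georgakopoulos [10].) A connected locally finite graph whose finite cuts are all even has a topological Euler tour visiting each end exactly once.

We also use a standard parity observation.

* **(P)** If a finite graph has two edge-disjoint connected spanning subgraphs, then it has a connected spanning subgraph with any prescribed degree parities of even sum. Take the first subgraph, and correct its parities with edges of the second.

Both theorems are known for finite graphs, so from now on G is infinite, connected and locally finite.

## 2. Tours and linked regions

A *tour* is a continuous map σ: S¹ → |G| with two properties. Each end has exactly one preimage. The preimage of the interior of each edge is either empty or an open interval mapped homeomorphically onto it.

The next lemma is the usual passage from closed trails to Hamilton cycles; compare [5].

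**Lemma 3.** *If a tour visits an endvertex of every edge, then L(G) has a Hamilton circle.*

*Proof.* Let u be a visited vertex. Delete from S¹ the finitely many open intervals in which edges at u are traversed. Each remaining closed interval either avoids u or is mapped to u. Call the latter intervals *visits*. A visit lies between the traversals of two distinct edges e, e′ at u.

Assign every untraversed edge to one visit of one of its endvertices. For each visit, map the interval between the midpoints of e and e′ onto a path in L(G) that runs from e through the assigned edges to e′. All remaining times are mapped by σ to ends. Send them to the corresponding ends of L(G).

The resulting map is injective and contains every vertex of L(G) in its image. It is continuous at a time mapped to an end, because at each time it uses only edges of G incident with a vertex within distance 1 of the position of σ. It is clearly continuous elsewhere. ∎

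Now let G be bipartite, with classes U and N. A *step* is a trail of length two with both ends in U. A set X ⊆ U is *clopen* if only finitely many steps join X to U∖X. The clopen sets form a Boolean algebra containing all finite sets. Their closures form a basis of open sets of the compact space U ∪ Ω, and disjoint clopen sets have disjoint closures.

Fix a set of pairwise edge-disjoint steps, called *links*. Let d(X) be the number of links between X and U∖X, and assume

(∗) d(X) ≥ 2k for every clopen X with ∅ ≠ X ≠ U.

For example, subdivide every edge of a 2k-edge-connected graph, let U be the original vertex set, and take the subdivided edges as links.

For a finite edge set F, call a nonempty clopen set *(h,F)-connected* if, for each partition of it into two nonempty clopen sets, at least h links avoiding F join these sets. Singletons are always (h,F)-connected.

A clopen set C is *ω-linked*, for an end ω in its closure, if d(C) ≤ d(C′) for every clopen C′ ⊆ C whose closure contains ω.

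**Lemma 4.**

1. *Every clopen set with ω in its closure contains an ω-linked set. Every ω-linked set is (k,∅)-connected.*
2. *Let F ⊆ E(G) and Z ⊆ U be finite. Every clopen set X has a finite partition into (k,F)-connected sets in which each vertex of X ∩ Z is a singleton.*

*Proof.* For the first assertion, minimize d. Now let an ω-linked set C be partitioned into nonempty clopen sets A and B, with ω in the closure of B, and let ℓ links join them. Then

d(C) ≤ d(B) = d(C) − d(A) + 2ℓ.

Hence ℓ ≥ d(A)/2 ≥ k.

For (2), add to Z the endvertices in U of the edges of F. By (1) and compactness, X∖Z is a finite union of singletons and ω-linked sets, for various ω. The union of two intersecting (k,∅)-connected sets is again (k,∅)-connected. Merging such sets gives a partition of X∖Z, and the links inside X∖Z avoid F. Add the singletons from X ∩ Z. ∎

If |X| > 1, let G_X be the subgraph formed by the edges incident with X. If X is a singleton, let G_X be that vertex alone.

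**Lemma 5.** *Let X be (6j+6,F)-connected and let S ⊆ X be finite, with |S| ≥ 2. Then there are j connected graphs on S whose edges are represented by pairwise edge-disjoint paths in G_X − F.*

*Proof.* Suppose a finite edge set E₀ separates two vertices of X in G_X − F. Let A consist of the vertices of X in the component of one of them. Every step from A to X∖A meets E₀ ∪ F, so A is clopen. Thus |E₀| ≥ 6j+6.

By Menger's theorem, any two vertices of S are joined by 6j+6 edge-disjoint paths in G_X − F. Apply (T2) to the finite union of these paths. ∎

## 3. Networks

In Sections 3–5 we take **k = 4000**.

Let X be clopen and nonempty, and let F be a finite edge set. A list of *terminals* is a finite list of vertices of X, with repetitions allowed. An *h-network on (X,F)* with these terminals is a finite multigraph J, possibly with loops, with the following structure.

1. Each node x has a nonempty clopen *label* X_x ⊆ X. The labels cover X, and non-singleton labels of distinct nodes are disjoint.
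2. The edges of J are pairwise edge-disjoint steps avoiding F. If |X| = 1, there are no edges.
3. Each end of such a step, and each terminal, is attached to a node whose label contains it. These objects are the *ports* of that node. Every node has an even number of ports.
4. Every label is (h, F ∪ F_J)-connected, where F_J is the set of edges of G used by the steps of J.

A singleton label may occur repeatedly, and may lie inside another label. This lets different passages share vertices without sharing ends.

To *substitute* for a node x means to replace it by a network on (X_x, F ∪ F_J) whose terminals are the ports of x. Conditions 1–3 are preserved. The other labels keep their connectivity. Indeed, new steps occur only if |X_x| > 1. They use only edges incident with X_x, so they meet no link inside another non-singleton label.

**Lemma 6.** *Let X be (4,F)-connected and let Z be finite. For every even number of terminals in X, there is a connected k-network on (X,F) with these terminals in which no non-singleton label meets Z.*

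*Proof.* Partition X by Lemma 4(2). The links avoiding F between different parts form a finite 4-edge-connected graph, or there is only one part. By (T1) and (P), choose a connected spanning subgraph that gives every part an even number of ports. No link inside a part is affected. ∎

## 4. Separating passages

### Routes and shortcuts

Fix X and F. In this section, "link" means a link that avoids F and has both ends in X.

A *route* from a to b, where a,b ∈ X, is a sequence s₁,…,s_ℓ of edge-disjoint oriented steps that avoid F and have their ends in X. Its *length* is ℓ ≥ 0. Its *gaps* are the pairs

g₀ = (a, start of s₁),  g_i = (end of s_i, start of s_{i+1}),  g_ℓ = (end of s_ℓ, b).

If ℓ = 0, the only gap is (a,b). A gap whose two vertices differ is a *jump*.

An *h-system* consists of finitely many edge-disjoint routes with prescribed first and last vertices, and a finite partition of X into clopen *parts*. We require that each gap lies in a single part, and that each part is (h, F ∪ F*)-connected, where F* is the edge set of the routes. A link is *free* if it avoids F*.

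By Lemma 4(2), edge-disjoint routes without jumps extend to an h-system for every h ≤ k.

If the free links between some parts form an h-edge-connected graph, we may *merge* these parts and still have an h-system. An n-vertex graph with no h-edge-connected subgraph on at least two vertices has at most (h−1)(n−1) edges, by induction along a small cut. Therefore:

**(D)** If no two or more parts from a nonempty family can be merged in this way, then some member sends at most 2h−3 free links to the other members.

Let Y be a part. Consider a link from Y to X∖Y whose edge e at Y lies on no route, and let e′ be its other edge. The link *touches* a route R

* at position i, if it is free and ends in the part containing g_i;
* at position i−½, if e′ belongs to s_i.

**Lemma 7.** *Suppose more than 3h+1 such links are each assigned a position at which they touch R, with at most h−1 assigned to any integer position. Then R can be replaced by a shorter route to give an h-system with the same parts.*

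*The new route has one new gap, which lies in Y. Its other gaps correspond to distinct gaps of R in the same parts, and only gaps at assigned positions are altered.*

*Proof.* At most two links have any given half-integer position, since links are edge-disjoint. Let p and q be the least and greatest assigned positions. If ⌈q⌉ − ⌊p⌋ ≤ 2, there are at most 3(h−1)+4 links, contrary to the assumption.

Delete the steps s_{⌊p⌋+1},…,s_{⌈q⌉}, of which there are at least three. Replace them by one step into Y and one step out of Y.

If p is an integer, the step into Y is a link assigned to p. If p = i−½, it is the first edge of s_i followed by the edge at Y of a link assigned to p. Define the step out of Y symmetrically, using q.

All newly used edges lay on no route and belong to links between different parts. So the routes remain edge-disjoint and the parts keep their connectivity. ∎

### A bounded number of passages

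Put **f = 123**.

**Lemma 8.** *Let X be (f,F)-connected, and let a₁,b₁,…,a_m,b_m be terminals, where 1 ≤ m ≤ 9. There is a k-network on (X,F) with exactly m components, the i-th carrying a_i and b_i.*

*Proof.* If |X| = 1, take m isolated nodes. Otherwise, Lemma 5 gives edge-disjoint a_i–b_i routes without jumps. Among all 4-systems of a_i–b_i routes with at most one jump in each part, choose one with least total length and, subject to this, fewest parts.

In each part containing a gap, *select* one gap, taking the jump if there is one.

Suppose some part contains no gap. By minimality and (D), some gapless part Y sends at most 5 free links to other gapless parts. It sends at most 3 free links to any single part, since otherwise the two could be merged.

No edge at Y lies on a route. So every link from Y to X∖Y, apart from those at most 5, touches a route at a selected gap or at a half-integer position. Assign it one such route and position.

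If a route received more than 13 links, Lemma 7 would shorten it, leaving at most one jump in each part. So at most 5 + 9·13 = 122 links join Y to X∖Y. This contradicts (f,F)-connectedness.

Thus every part has a selected gap. Turn each route into a path whose nodes are its gaps. Label a selected gap by its part. Every other gap has the form (v,v); label it {v}. This is a 4-network with the required components. Substitute for each node by Lemma 6. ∎

### One passage against arbitrarily many

**Lemma 9.** *Let X be (k,F)-connected. Let a and b be terminals, and let T be any further list of terminals of even length. There is a k-network on (X,F) with exactly two components, one carrying a and b, and the other carrying T.*

*Proof.* If |X| = 1, take two isolated nodes. Otherwise, choose a finite S ⊆ X with |S| ≥ 2 containing all terminal vertices, and apply Lemma 5 with j = 19.

One of the 19 graphs gives a *blue* route from a to b. The union of the other 18 is an 18-edge-connected multigraph on S. Each of its edges gives a *red* route.

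The *load* of a part is the number of red gaps in it. An f-system of routes with these colours and endvertices is *admissible* if each part contains at most one blue jump, and each part containing a blue jump has load at most 8. Admissible systems exist, since our initial routes have no jumps. Choose one with least total length and, subject to this, fewest parts.

A red route has at most one gap in each part. Otherwise we could delete the steps between two such gaps.

Classify the parts as follows.

* A part is *blue* if it has load at most 8 and contains a blue gap. Select one of its blue gaps, taking the jump if there is one.
* A part is *spare* if it is not blue, has load at most 8, and sends at least f free links to a single blue part.
* All other parts are *essential*.

Parts meeting S have load at least 18, so they are essential. Every spare part has positive load, since otherwise it could be merged into a blue part without losing admissibility.

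Define a finite bipartite graph R. Its left vertices are the non-blue parts and the red gaps that lie in blue parts. Its edges are the following edges of G.

* Every edge of a red step. It is attached to its part if that part is not blue, and to its red gap otherwise.
* Every edge that is incident with a non-blue part, belongs to a link between different parts, and is not on the blue route. It is attached to that part.

The right vertices of R are the endvertices of these edges in N. The red routes give edge-disjoint trails in R.

**Claim.** *No cut of R with at most 17 edges separates two essential parts.*

Suppose such a cut exists. The red routes show that all parts meeting S lie on one side. Let W be the other side.

Every red route that meets W crosses the cut at least twice, so at most 8 red routes meet W. Hence every part in W has load at most 8. As these parts are not blue, they contain no blue gap. Merging any of them therefore preserves admissibility.

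By (D), some essential part Y ∈ W sends at most 2f−3 free links to the other essential parts in W. It sends at most f−1 free links to any one part in W. Since it is not spare, it also sends at most f−1 free links to any one blue part.

We count the links from Y to X∖Y. Write e for the edge of such a link at Y, and e′ for its other edge. Put each link into the first of the following classes that applies.

**(a)** *The edge e lies on a route.* This route is red, and Y has load at most 8. There are at most 16 such links.

**(b)** *The edge e′ lies on the blue route, or the link is free and ends in a blue part.* These links touch the blue route at half-integer positions or at selected gaps. A shortcut from Lemma 7 would preserve admissibility, because Y has no blue gap and has load at most 8. There are at most 3f+1 such links.

For every remaining link, both e and e′ are edges of R.

**(c)** *One of e and e′ lies in the cut.* There are at most 17 such links.

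For every remaining link, both edges lie inside W.

**(d)** *The edge e′ lies on a red route, or the link is free and ends in a part of positive load.* Each such link touches one of the at most 8 red routes meeting W. Assign it one such route and position. A red shortcut from Lemma 7 could increase only the load of Y, which has no blue jump, so it would preserve admissibility. There are at most 8(3f+1) such links.

**(e)** *The link is free and ends in a part in W of load zero.* This part is neither blue nor spare, so it is essential. There are at most 2f−3 such links.

The total is at most

16 + 370 + 17 + 2960 + 243 = 3606 < k.

This contradicts (k,F)-connectedness and proves the claim.

Apply (T2) with j = 2 to the essential parts in R, and then apply (P). We obtain edge-disjoint paths in R representing a connected graph on the essential parts, in which the degree of each part has the parity of its number of terminals from T. If there is just one essential part, no paths are needed.

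Split these paths into steps. This gives a connected *red graph*, whose nodes are the essential parts and the other left vertices on the paths. With T attached, every node has an even number of ports. Label each node that is a part by that part.

Turn the blue route into a *blue path* whose nodes are its gaps. Every unselected blue gap has the form (v,v); label it {v}.

Let F′ consist of F and the edges used by the red graph and the blue path. Free links inside parts avoid F′, so all parts are (f,F′)-connected.

Assign each spare part that is not a node of the red graph to a blue part to which it sends f free links. These links avoid F′. Their edges at the spare part are unused, and their edges at the blue part are neither in R nor on the blue route. Hence the union P⁺ of a blue part P with its assigned spare parts is (f,F′)-connected.

The nodes still unlabelled are, for each blue part P, its selected blue gap and at most 8 red gaps. Each has exactly two ports. Apply Lemma 8 to (P⁺,F′) with these at most 9 pairs, and replace each of these nodes by the corresponding component.

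The sets P⁺ and the parts labelling red nodes partition X, so these replacements do not interfere with one another. We obtain an f-network with the required two components. Finally, substitute for each node by Lemma 6. ∎

## 5. Proof of Theorem 1

Consider connected k-networks J on (U,∅) without terminals. Call M ⊆ E(J) *cyclic* if every component of J − M contains exactly two ports of edges in M. These components are the *segments*. Since J is connected, segments and edges of M alternate around a single cycle.

**Lemma 10.** *Let M be cyclic and let e ∈ E(J)∖M. By substitutions we can obtain a connected k-network in which M ∪ {e} is cyclic. Its cycle arises from the old one by splitting one segment into two, joined by e.*

*Proof.* Let K be the segment containing e, and let α and β be its ports from M. Take a shortest path Q in K from the node of α to the set of endnodes of e. Let ε be a port of e at the last node of Q, and let ε′ be the other port of e. The sequence α, Q, ε uses two ports at each node of Q.

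In K − E(Q) − e, all degrees are even when β and ε′ are counted. So β and ε′ lie in the same component K′. Every other component contains a node of Q, since K is connected.

At each node of Q that lies in K′, substitute by Lemma 9. Take as a and b its two ports used by α, Q, ε, and take as T all its other ports.

Then K − e becomes a graph with two components. One arises from K′ and carries ε′ and β. The other arises from Q and the remaining components, and carries α and ε. ∎

**Proposition 11.** *If (∗) holds with k = 4000, then G has a tour visiting all of U.*

*Proof.* Enumerate U = {u₁,u₂,…}. Let J₀ have one node, labelled U, and one link as a loop. This is a k-network by (∗), and E(J₀) is cyclic.

Given J_n with its cyclic set, apply Lemma 10 repeatedly until the cyclic set is E(J_n). Then substitute for every node by Lemma 6, with Z = {u₁,…,u_{n+1}}. Call the result J_{n+1}. Its cyclic set is M_{n+1} = E(J_n).

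Every edge inside a segment of J_{n+1} was created by these substitutions. Hence each segment of J_{n+1} descends from a single node of J_n, its *parent*.

For n ≥ 1, define a closed curve σ_n in G following the cycle of J_n. It traverses each step of M_n once. Each segment K, with parent label X, receives a closed interval I_K on which σ_n runs inside G_X between the two ports of K from M_n. This is possible because G_X is connected, by Lemma 5.

By the last assertion of Lemma 10, we can obtain σ_{n+1} from σ_n by changes inside the intervals I_K only. Inserting constant stretches if necessary, we make the intervals I_K at level n have length at most 1/n. All σ_m with m ≥ n then map I_K into the same graph G_X.

Any fixed finite vertex set is avoided by G_X for all non-singleton labels X of J_n, once n is large. These graphs are connected, so their diameters in |G| tend to zero uniformly. Thus the curves σ_n converge uniformly to a continuous map σ.

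If t lies outside the intervals I_K at some level, then σ(t) lies on one of the fixed steps or constant stretches.

Otherwise t ∈ I_{K_n} for all n, where K_n is a segment of J_n. The parent x_n of K_{n+1} is a node of K_n. Writing X_n for its label, σ(t) lies in the closure of every G_{X_n}. So σ(t) is a vertex if some X_n is a singleton, and an end otherwise. In particular, interiors of edges are visited only on the fixed steps, which are edge-disjoint.

Suppose σ(t) is an end ω. Then ω lies in the closure of every X_n. Non-singleton labels of distinct nodes have disjoint closures, so ω determines x_n, and hence K_n, for every n. It therefore determines t.

Finally, {u_n} labels a node of J_n, and this node is incident with an edge of J_n. So σ visits all of U. Its image is closed, so it also visits every end. ∎

*Proof of Theorem 1.* If G is 8000-edge-connected, subdivide all edges and use the subdivided edges as links. Then apply Proposition 11 and Lemma 3.

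Now suppose L(G) is 10⁵-connected. Put t = 6·8000+6, and let U be the set of vertices of degree at least t. Every edge has an endvertex in U, since L(G) has minimum degree greater than 2t.

A cut with fewer than t edges separating two vertices of U would leave an edge on each side, and so would separate L(G). Hence any two vertices of U are joined by t edge-disjoint paths. Subdivide the edges inside U. The resulting graph is bipartite, with classes U and N, say.

We need links satisfying (∗). Given a finite partition of U into clopen sets, identify each part to one vertex, and delete the vertices of N whose neighbours all lie in one part. The resulting graph is finite, and every cut separating two parts has at least t edges. Apply (T2) with j = 8000, and split the paths into steps. This gives links satisfying (∗) for all unions of parts.

A set of links is a choice, at each vertex of N, of disjoint pairs of incident edges. Each instance of (∗) depends on finitely many of these finite choices. We have just shown that any finitely many instances can be satisfied together. By compactness, all can be satisfied together.

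Proposition 11 gives a tour through U. Suppressing the subdividing vertices makes it a tour of the original graph, and Lemma 3 completes the proof. ∎

## 6. Proof of Theorem 2

Every connected locally finite graph has an end-faithful spanning tree, for instance a normal one [8]. So assume k ≥ 2, and let G be 2k-edge-connected with countably many ends. We use Lemma 4 with U = V(G) and the edges as links. Clopen sets are now the vertex sets with finite edge boundary.

For clopen X, call a spanning subgraph A of G[X] *faithful* if it is connected and every Y ⊆ X that sends only finitely many edges of A to X∖Y is clopen. Call X *good* if G[X] has k edge-disjoint faithful subgraphs. Singletons are good.

The union of two intersecting good sets X and X′ is good. Indeed, combine the i-th subgraph on X with those edges of the i-th subgraph on X′ that do not lie inside X. The result is connected. If finitely many of its edges leave Y, then Y ∩ X is clopen. So only finitely many omitted edges leave Y, and Y ∩ X′ is clopen too.

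Call an end *fine* if every clopen set whose closure contains it has a good subset whose closure contains it. By compactness and the preceding paragraph:

(†) If all ends in the closure of a clopen set are fine, that set has a finite partition into good sets.

**Lemma 12.** *Every end is fine.*

*Proof.* Suppose not. By the Baire category theorem, every nonempty subset of a countable compact metric space has an isolated point. Choose ω isolated among the ends that are not fine. By Lemma 4(1), it suffices to prove that C is good whenever C ⊊ V(G) is ω-linked and all other ends in its closure are fine.

Choose ω-linked sets C = C₀ ⊋ C₁ ⊋ … with empty intersection. By (†), partition each C_n∖C_{n+1} into finitely many good sets. Contract these good sets, keeping the names C_n. In the resulting graph G′, each C_n∖C_{n+1} is finite, and each G′[C_n] is k-edge-connected by Lemma 4(1). Let ∂C_n be the set of vertices of C_n with a neighbour outside C_n.

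**Claim.** *For each n there is an m > n with the following property. After contracting C_m to a vertex s, the graph G′[C_n] has edge-disjoint spanning trees T₁,…,T_k such that ∂C_n lies in one component of T₁ − s.*

Put d = d(C_n). Choose j₁ > n with C_{j₁} disjoint from ∂C_n. For i = 1,…,d², choose a finite connected bridgeless subgraph H_i of G′[C_{j_i}] containing ∂C_{j_i}. Then choose j_{i+1} > j_i with C_{j_{i+1}} disjoint from H_i. Let m = j_{d²+1}.

Contract C_m to s and the complement of C_n to r. The resulting finite graph is 2k-edge-connected. Since C_n is ω-linked, it has d edge-disjoint r–s paths.

By (T3), it has a well-balanced orientation D₀ in which every H_i is strongly connected. (Simultaneous orientations of such finite subgraphs are also used in [4].) Reversing all arcs if necessary, we may assume that r has in-degree ⌊d/2⌋.

Reverse ⌊d/2⌋ arc-disjoint directed s–r paths, and call the result D. No arc of D enters r. Every nonempty set avoiding r and s has the same out-degree in D as in D₀, and this is at least k.

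For u ∈ ∂C_n, let A_u be the set of vertices reachable from u in D − s. It avoids r, and all arcs of D leaving it end in s. At most ⌊d/2⌋ of these arcs were reversed. Comparing out-degrees, at most ⌊d/2⌋ arcs of D₀ leave A_u for a vertex other than s.

There is a directed u–s path in D, so A_u meets every ∂C_{j_i}, and hence every H_i. Strong connectivity in D₀ now shows that A_u contains all but at most d/2 of the H_i. Since |∂C_n| ≤ d, some H_i lies in every A_u. Consequently D has an arc ws such that every vertex of ∂C_n reaches w in D − s.

Delete r and the arcs leaving s. Let W be the set of vertices that reach w. Every vertex other than s has k arc-disjoint paths to s. For a vertex of W, one of these paths can be chosen to use ws. To see this, start with a path through ws and use augmenting paths, which never cancel an arc entering s.

Redirect ws to a new vertex s′, and apply (T4) with the root s′ once and the root s taken k−1 times. Then identify s′ with s again. This gives every vertex of W an outgoing arc in each of k in-trees. The first of these in-trees connects W without using s.

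No arc enters W. So (T4), with the root s taken k times, also gives k arc-disjoint in-trees spanning the complement of W. Form T_i by using the i-th in-tree of the first family at vertices of W, and the i-th in-tree of the second family elsewhere. These are edge-disjoint spanning trees, and the claim follows.

Apply the claim successively to obtain 0 = n₀ < n₁ < …. At stage i, relabel the trees so that the distinguished one has index congruent to i modulo k. Let A_j consist of the j-th trees from all stages, together with the j-th faithful subgraphs of all contracted good sets. The A_j are edge-disjoint spanning subgraphs of G[C].

Every A_j[C_{n_i}] is connected. From any two of its vertices we can follow the trees to the boundary at a later stage where the j-th tree is distinguished, and that tree joins them.

Suppose finitely many edges of A_j leave Y ⊆ C. For large i, none of them lies inside C_{n_i}. So C_{n_i} is contained in Y or disjoint from it. The rest of C is a finite union of the chosen good sets, each of which meets Y in a clopen set. Hence Y is clopen. Thus every A_j is faithful, and C is good. ∎

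By Lemma 12 and (†), V(G) has a finite partition into good sets. Applying (T1) to the quotient gives k edge-disjoint faithful subgraphs A₁,…,A_k of G.

A faithful subgraph of G has the same clopen sets as G, and is therefore end-faithful. End-faithful spanning trees of A₁,…,A_k are the required k trees.

For the last assertion, consider any finite partition of V(G) into clopen sets. By the argument for (P), adding suitable edges of A₂ to A₁ makes every cut between unions of parts even. By compactness, there is a subgraph H with A₁ ⊆ H ⊆ A₁ ∪ A₂ that meets every finite cut of G evenly.

The graph H is faithful, so all its finite cuts are even and its ends correspond bijectively to those of G. By (T5), it yields a tour of G through all vertices. Lemma 3 gives a Hamilton circle in L(G). ∎
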